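\documentclass[oneside]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hA}{\widehat{A}}

\begin{document}

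\title{A Gamma Class Formula for General Circle-Invariant Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mahowald expressed the disk factor of a Calabi-Yau 3-fold through the gamma class and a sine, for Lagrangians that are locally fixed by an anti-holomorphic involution. We prove a gamma class formula for circle-invariant Lagrangians $L$ with no assumption on their local geometry. It holds in every dimension and genus, for any number of boundary components, and without the Calabi-Yau condition. The invariant disks may be singular, move in families, or break. The sine is replaced by the equivariant $\hA$ class of $L$, and the formula becomes an integral over an orbit space. It follows that open invariants defined by localization depend on $L$ only through equivariant homology. We deduce a disk mirror theorem for invariant Lagrangians in toric varieties. In a toric Calabi-Yau 3-fold, we show that their invariants in all genera are rational combinations of those of Aganagic-Vafa branes.
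\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Open Gromov-Witten invariants count holomorphic maps from bordered surfaces to a manifold $X$ with boundary on a Lagrangian $L$. When a circle acts on the pair, they can be extracted from the fixed maps \cite{KL,GZ,Liu}, and it has become usual to take an integral over the fixed locus as their definition \cite{FLT,FZ,YZ2}. A fixed map is a closed curve with invariant disks attached. In the simplest cases the invariant is therefore a closed descendant invariant times one disk factor for each boundary circle.

Brini, Cavalieri and Ross \cite{BCR} found that the disk factor of an Aganagic-Vafa brane \cite{AV} is governed by Iritani's gamma class \cite{Ir0}. Mahowald \cite{Mah} wrote the factor of a disk of winding $\mu$ in a Calabi-Yau 3-fold as
\begin{equation}\label{eq:Mah}
\frac{\pi}{\mu z\,\hG_X\sin(\pi\delta/z)},
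\end{equation}
where $z$ is the tangent weight at the center of the disk and $\delta$ is a normal weight. His theorem assumes that the disk lies on a rigid invariant curve, near which $L$ is fixed by an anti-holomorphic involution. He observed that the same expression appears for torus knot Lagrangians \cite{DSV} and, up to a factor $z$, for the real quintic \cite{PSW}, and he asked for a general theorem behind these examples.

Later work has treated further Lagrangians one class at a time. Examples are torus knots in the sphere and in lens spaces \cite{FZ,YZ1} and the equators of projective lines \cite{BNPT,YZ2,LYZ}. The most general result we know for Calabi-Yau 3-folds is that of Fang, Liu, Yu and Zong \cite{FLYZ}, which allows several Aganagic-Vafa branes with fractional framings. In all these cases $L$ is given explicitly and the invariant disks are isolated.

Three difficulties arise for a general $L$. There are no equations to linearize. The invariant disks can form families. Finally, a disk can break off a sphere, and at the resulting node the class $z-\psi$ is not invertible, so that the descendant invariant has a pole exactly where it should be evaluated. This paper deals with all three.

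The method combines two known constructions. One is the completion of disks to spheres, due to Li and Song \cite{LS}. The other is the bundle of Seidel \cite{Sei}, which underlies the shift operators of equivariant quantum cohomology \cite{MO,Ir1}. Seidel's construction has been related to disk counts in Floer theory before, for example in \cite{GI,Ton}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} describes the fixed maps and their deformation theory. Their disks have the form $t\mapsto t^{w}\cdot y$, where $w$ is a nonzero rational number, called the speed, and $y\in L$ is fixed by $e^{2\pi iw}$. Section~\ref{sec:main} proves the main result, which for one boundary component reads as follows.

\begin{thm*}
Let $X$ be a smooth semi-projective variety with a $\C^*$ action whose fixed locus is compact, and let $L\subset X$ be an $S^1$-invariant Lagrangian. Let $\Lambda\subset L$ be a boundary condition of speed $w$, in the sense of Section~\ref{sub:fixed}. Then in every genus $g$ and degree $\beta$,
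\[
\langle\gamma\rangle^{g,1}_{\beta,\Lambda}=\frac1{|w|}\int_{\Lambda/S^1}\hA_w(L)\,\Psi .
\]
Here $\hA_w(L)$ is the equivariant $\hA$ class of $L$ at $e^{2\pi iw}$. The class $\Psi$ does not depend on $L$, and it is determined by its restrictions to the fixed components $P$ of $X$:
\[
\Psi|_P=\frac{J^{g,1}_{\beta-w\sigma_P}(\gamma)|_P}{z^{c_P(w)}\,\hG_X|_P},\qquad z=\frac{u-\lambda}{w}.
\]
In this expression $J^{g,1}$ is the closed descendant correlator, $w\sigma_P$ is the degree of a disk centered on $P$, $c_P(w)$ is an explicit integer, $u$ is the equivariant parameter, and $\lambda$ restricts to the Euler class of $\Lambda\to\Lambda/S^1$.
\end{thm*}

For example, if $L$ is compact and oriented and the action on it is free, the theorem applies with $\Lambda=L$ for every nonzero integer $w$.

Section~\ref{sec:compare} recovers \eqref{eq:Mah} without an involution and explains the quintic. Section~\ref{sec:toric} proves a disk mirror theorem in toric varieties. Section~\ref{sec:CY} reduces invariant Lagrangians in toric Calabi-Yau 3-folds to Aganagic-Vafa branes, which accounts for the torus knots.

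As in the papers cited above, the invariants are integrals over the fixed locus, and we do not compare them with definitions by perturbation. If $L$ contains fixed points of the action, the theorem gives the contribution of the fixed maps whose boundary avoids them. We omit one unstable case, that of unmarked annuli with opposite speeds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boundary conditions and fixed maps}\label{sub:fixed}

Throughout, $X$ is a smooth complex variety of dimension $n$ with a $\C^*$ action and compact fixed locus. We assume that $X$ is semi-projective, meaning that it has an equivariant closed embedding in $\PP^N\times V$, where $V$ is a vector space and the action on both factors is linear. The letter $P$ denotes a component of $X^{\C^*}$. Cohomology has real coefficients, and $H^*_{S^1}(\mathrm{pt})=\R[u]$. Finite covers of tori are suppressed, so weights may be rational.

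Let $L\subset X$ be a properly embedded $S^1$-invariant submanifold with $T_X|_L=T_L\otimes\C$. This is all that we use of the Lagrangian condition.

For $w\in\Q\setminus\{0\}$, let $X_w$ be the fixed locus of $e^{2\pi iw}$. The point $t^w\cdot y$ is well defined for $y\in X_w$ and $t\in\C^*$. Put
\[
X_w^+=\{y\in X_w:\ \lim_{t\to0}t^w\cdot y\text{ exists}\}.
\]
This is a closed subvariety of $X_w$, since it is the preimage of a linear subspace of $V$.

\begin{defn*}
A \emph{boundary condition of speed $w$} is a union $\Lambda$ of components of $L\cap X_w$ such that $\Lambda$ contains no $S^1$-fixed point and $\Lambda\cap X_w^+$ is compact, together with an orientation of the orbifold $\Lambda/S^1$. Its \emph{charge} is the linear functional
\[
\int_{\Lambda/S^1}\colon H^*_{S^1}(X_w,X_w\setminus X_w^+)\longrightarrow\R .
\]
\end{defn*}

A class in this group restricts to a compactly supported class on $\Lambda/S^1$. The integral is the orbifold one, so an orbit with stabilizer of order $a$ counts $\pm1/a$. In the equivariant cohomology of $X_w$ we write $\lambda$ for the parameter, to keep it apart from $u$.

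\begin{lem}\label{lem:fixed}
Let $(\Sigma,f)$ be an $S^1$-fixed bordered stable map with $h$ boundary components, and suppose that $f(\partial\Sigma)$ contains no fixed point. Then either $\Sigma$ is an unmarked annulus, or $\Sigma=\Sigma_0\cup\Delta_1\cup\dots\cup\Delta_h$, where $\Sigma_0$ is closed or empty, the disks $\Delta_i$ are attached at their centers, and
\[
f|_{\Delta_i}(t)=t^{w_i}\cdot y_i,\qquad w_i\in\Q\setminus\{0\},\quad y_i\in L\cap X^+_{w_i}.
\]
\end{lem}

\begin{proof}
A finite cover of $S^1$ acts on $\Sigma$ so that $f$ is equivariant. It fixes all nodes and markings, and it fixes no point of $\partial\Sigma$. Each component with boundary is therefore a disk or an annulus, on which the action is a rotation. An annulus has no fixed point, so it is all of $\Sigma$ and has no marking. On a disk, equivariance gives $f(e^{i\phi})=e^{iw\phi}\cdot y$ with $y=f(1)$ and $w$ rational and nonzero. Taking $\phi=2\pi$ shows that $y\in X_w$. The holomorphic maps $f(t)$ and $t^w\cdot y$ agree on the boundary, hence everywhere.
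\end{proof}

Now fix a genus $g$, a number $m$ of interior markings, and boundary conditions $\Lambda_1,\dots,\Lambda_h$ of speeds $w_1,\dots,w_h$, with $h\geq1$. They may lie on different Lagrangians $L_i$. The two ends of an invariant annulus have opposite speeds, and we exclude the case
\begin{equation}\label{eq:excl}
(g,m,h)=(0,0,2)\quad\text{and}\quad w_1+w_2=0.
\end{equation}
Write $Z=\prod X_{w_i}$, $Z^+=\prod X^+_{w_i}$ and $\Lambda=\prod\Lambda_i$. The torus $T=(S^1)^h$ acts on $Z$ factor by factor, with parameters $\lambda_1,\dots,\lambda_h$.

Define $\sigma_P\in H_2^{S^1}(X)$ by $\chi|_p=\langle\chi,\sigma_P\rangle u$ for $\chi\in H^2_{S^1}(X)$ and $p\in P$. The \emph{degree} of a fixed map whose disks are centered on $P_1,\dots,P_h$ is
\begin{equation}\label{eq:degree}
\beta=f_*[\Sigma_0]+\sum_i w_i\sigma_{P_i}\in H_2^{S^1}(X).
\end{equation}
Unlike $f_*[\Sigma_0]$, this class does not change when a disk breaks.

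\subsection{Completing the disks}

Write $w_i=k_i/r_i$ in lowest terms with $r_i>0$, and set
\[
E=\Big[\Big(X\times\prod_{i=1}^h(\C^2\setminus0)\Big)\Big/(\C^*)^h\Big],\qquad
\nu_i\cdot(x;\,s_i,s_i')=(\nu_i^{k_i}x;\ \nu_i^{r_i}s_i,\ \nu_is_i').
\]
This is a bundle with fiber $X$ over $B=\prod\PP(r_i,1)$. Over the chart $\C^h\subset B$ with coordinates $t_i=s_i/(s_i')^{r_i}$, it is the product $\C^h\times X$. Let $\ell_i\subset B$ be the closure of the $i$th coordinate axis, and let $\infty_i$ be its point at infinity.

The torus $\G=\C^*\times(\C^*)^h$ acts on $E$, the first factor on $X$ and the others on the $t_i$. Call its parameters $u,z_1,\dots,z_h$. The fiber over $\infty_i$ is $[X/\Z_{r_i}]$, and $\G$ acts on it through the character
\begin{equation}\label{eq:lambda}
\lambda_i=u-w_iz_i.
\end{equation}
Let $\bS\subset\G$ be the one-dimensional subtorus on which all the $\lambda_i$ vanish. The $\bS$-invariant sections of $E$ over $\ell_i$ are exactly the maps $t_i\mapsto t_i^{w_i}\cdot y$ with $y\in X^+_{w_i}$. We call them \emph{legs}. In the chart at infinity, a leg is the constant $y$. Under $E\to[X/\C^*]$, a leg centered on $P$ has class $w_i\sigma_P$, as one sees by moving $y$ to its limit.

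Let $\mathcal K$ be the stack of genus $g$ twisted stable maps to $E$ \cite{AGV}, with $m$ ordinary markings and markings $q_i$ of order $r_i$, whose class projects to $\sum[\ell_i]$ in $B$ and to $\beta$ in $[X/\C^*]$. Let $\F\subset\mathcal K^{\bS}$ consist of the maps with domain
\[
C=\Sigma_0\cup\ell_1\cup\dots\cup\ell_h,
\]
where each $\ell_i$ is a leg, $q_i=\infty_i$, and $\Sigma_0$ and the ordinary markings lie over $0\in B$. Evaluation at the $q_i$ gives a map $\ev\colon\F\to Z$ with image in $Z^+$.

\begin{lem}\label{lem:proper}
The substack $\F$ is open and closed in $\mathcal K^{\bS}$, and $\ev$ is proper.
\end{lem}

\begin{proof}
Call a node \emph{balanced} if the $\bS$-weights of its two branches add up to zero. Only balanced nodes can be smoothed in a family of fixed maps.

Consider a small fixed deformation of a map in $\F$. Starting from $\ell_i$ and crossing only balanced nodes, one meets rational components with nontrivial action. Each has at most two special points, so they form a chain. If this chain reached another leg it would be all of $C$, and \eqref{eq:excl} would hold. Hence the component of the deformed curve that carries $q_i$ still has class $[\ell_i]$ in $B$, and the components carrying no $q_i$ are contracted in $B$. One fixed point of this component is $q_i$, where $t_i=\infty$. The rest of the curve is attached at the other one, so it lies over $t_i=0$. This proves openness.

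A limit of maps in $\F$ lies over $\bigcup\ell_i$ and has one component covering each axis. Suppose that it has components over $\infty_i$. Since $\bS$ acts trivially on that fiber, stability forces it to act trivially on them. The node joining them to $\ell_i$ is then unbalanced, and so persists in all nearby fixed maps. But maps in $\F$ have no node over $\infty_i$. This proves closedness.

The image of $\Sigma_0$ is compact, connected and invariant. It lies over a single point of $V$ and contains a fixed point, so it lies in a compact set that does not depend on the map. If $y$ stays in a compact subset of $X^+_{w}$, so do the points $t^w\cdot y$ with $|t|\le1$. Thus maps with $\ev$ in a compact set have fixed degree and have images in a compact subset of $E$. Properness follows from compactness for stable maps.
\end{proof}

In particular $\F$ has a $\G$-equivariant virtual class \cite{GP}. Let $U=(S^1)^h\subset\G$ be the group that rotates the legs. Cutting each leg along $|t_i|=1$ turns a point of $\ev^{-1}(\Lambda)$ into a fixed bordered map. By Lemma~\ref{lem:fixed}, every fixed map with the given discrete data arises in this way, uniquely up to rotation of its disks. So the locus of these maps is the compact stack
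\[
M_\Lambda=[\ev^{-1}(\Lambda)/U].
\]

\subsection{Deformation theory}

Let $\mathcal E=f^*T_{E/B}$, which equals $f^*T_X$ away from the $q_i$. Let $\xi$ be the vector field generating the circle action. On a leg, the differential of the map to $X$ sends $t\partial_t$ to a constant multiple of $\xi$, which is regular at $q_i$. We may therefore form
\[
\mathcal N=\mathrm{Cone}\big(R\mathcal{H}om(\Omega_C(\text{markings}),\cO_C)\to\mathcal E\big),\qquad \D=R\Gamma(C,\mathcal N).
\]
The virtual tangent complex of $\mathcal K$ differs from $\D$ by $R\Gamma(C,f^*T_B)$. The $\bS$-fixed part of the latter is spanned by the fields $t_i\partial_{t_i}$, because $H^1(C,f^*T_B)=H^1(C,\cO_C)\otimes T_0B$ has weights $z_i$. These fields lift to the generators of the $(\C^*)^h$ action. Hence $\D^{\fix}$ is the virtual tangent complex of $\F$ modulo the Lie algebra of $(\C^*)^h$.

Over $\ev^{-1}(\Lambda)$ we also have the deformation complex $\D_L$ of the bordered map, with cohomology $\Def(\Sigma,f)$ and $\Obs(\Sigma,f)$. It is computed from $\mathcal N|_\Sigma$, with sections required to be tangent to $L$ along the boundary. The next proposition takes the place of the \v{C}ech calculations made for particular Lagrangians in \cite{KL,GZ,DSV,Mah}.

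\begin{prop}\label{prop:compare}
Let $\mathcal V=\bigoplus_iT_{y_i}X_{w_i}/(T_{y_i}\Lambda_i+\C\xi)$.
\begin{enumerate}
\item[(a)] There is an exact sequence, whose middle map is induced by $\ev$:
\[
0\to\Def(\Sigma,f)^{\fix}\to H^0(\D)^{\fix}\to\mathcal V\to\Obs(\Sigma,f)^{\fix}\to H^1(\D)^{\fix}\to0.
\]
\item[(b)] The moving parts $\D_L^{\mov}$ and $\D^{\mov}$ define the same $(S^1\times U)$-equivariant real virtual bundle on $\ev^{-1}(\Lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a leg and drop its index. Put $W=T_yX/\C\xi$. The image of $T_yL$ is a real form of $W$, and the corresponding conjugation commutes with $e^{2\pi iw}$. For $b\in\frac1r\Z$, let $W_b$ be the eigenspace of $e^{2\pi iw}$ with eigenvalue $e^{2\pi ib}$. Then $\overline{W_b}=W_{-b}$.

Away from $t=0$, the complex $\mathcal N$ is the normal bundle of the leg in $X$. A holomorphic section near $|t|=1$ has a unique expansion
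\[
s(t)=(t^w)_*\sum_bv_b\,t^{-b},\qquad v_b\in W_b,
\]
and $\bS$ acts on $v_b$ with weight $bz$. We use three facts about it.
\begin{itemize}
\item The section extends over $1\le|t|\le\infty$ if and only if $v_b=0$ for $b<0$.
\item Since $L$ is invariant, $(t^w)_*$ carries $T_yL$ to $T_{f(t)}L$ when $|t|=1$. The boundary condition is therefore $v_{-b}=\overline{v_b}$ for all $b$.
\item If $s$ comes from a section of $\mathcal N$ over $\Sigma$, it has at most a simple pole at $t=0$, caused by smoothing the node. In linearizing coordinates at $f(0)$, the map $(t^w)_*$ is diagonal with entries $t^{aw}$, where the $a$ are the weights. Hence $v_b=0$ for $b>M$, with $M$ independent of the map.
\end{itemize}

Let $\mathbb B=R\Gamma(\Sigma,\mathcal N)$, formed from germs that are holomorphic across the boundary, with no boundary condition. Let $\mathcal H$ be the space of series $(v_{-b})_{b>0}$ converging near $|t|=1$, summed over the legs. For $0\le\epsilon\le1$, define
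\[
\partial_\epsilon\colon\mathbb B\to\mathcal H,\qquad \partial_\epsilon s=(v_{-b}-\epsilon\,\overline{v_b})_{b>0}.
\]
These maps are real linear and equivariant for $S^1\times U$. By Mayer-Vietoris and the first fact, $\D$ is the fiber of $\partial_0$.

Sections that satisfy the boundary condition extend across $|t|=1$ by Schwarz reflection. Also, every real-analytic function on an arc is the imaginary part of a holomorphic germ, and real-analytic sheaves on a circle have no higher cohomology. Thus $\D_L$ is the fiber of the map taking $s$ to the imaginary part of $\sum v_bt^{-b}$ on the boundary. In Fourier coefficients, this map is
\[
(\operatorname{Im}v_0,\ \partial_1)\colon\mathbb B\to\mathcal V\oplus\mathcal H .
\]
The space $\mathcal V$ is fixed, and $\mathcal H$ has no fixed part. Taking fixed parts proves (a).

On moving parts, the maps $\partial_\epsilon$ are a homotopy from $\D^{\mov}$ to $\D_L^{\mov}$. It has a finite-dimensional model over the whole family. Indeed, by the third fact, $\partial_\epsilon$ agrees with $\partial_0$ in the modes $b>M$. Its fiber is therefore unchanged if we replace $\mathbb B$ by the cohomology on $C$ of sections of $\mathcal N$ with poles of order at most $M$ at the $q_i$, and replace $\mathcal H$ by the vector bundle $\bigoplus_{0<b\le M}W_{-b}$. The former is a perfect complex on $\F$, with a map to the bundle of Laurent coefficients $\bigoplus_{|b|\le M}W_b$. Since $\mathcal K$ is a quotient stack with quasi-projective coarse space \cite{AGOT}, this map can be represented on a finite complex of equivariant vector bundles. The fiber of $\partial_\epsilon$ is then a finite complex of bundles whose terms do not depend on $\epsilon$. This proves (b).
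\end{proof}

Part (a) says that the fixed deformation theory of $M_\Lambda$ is that of the fiber product of $\F$ and $\Lambda$ over $Z$, modulo $U$. Accordingly, we define $[M_\Lambda]^{\vir}$ by capping $[\F]^{\vir}$ with the pullback of the equivariant Thom class of $\Lambda\subset Z$ and dividing by $U$. The sign is chosen so that the same recipe, applied to $Z$, gives the orientation of $\Lambda/T$. If $\Obs(\Sigma,f)^{\fix}=0$, as in \cite{Mah}, then (a) shows that $\F$ is unobstructed along $\ev^{-1}(\Lambda)$ and that $\ev$ is transverse to $\Lambda$. In that case $[M_\Lambda]^{\vir}$ is the fundamental class.

We orient $N^{\vir}=\D_L^{\mov}$ by part (b) and the complex structure of $\D^{\mov}$. For $\gamma=(\gamma_1,\dots,\gamma_m)$ with $\gamma_j\in H^{\mathrm{even}}_{S^1}(X)$, we also write $\gamma$ for the product of the pullbacks at the interior markings. The open invariant is
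\begin{equation}\label{eq:def}
\langle\gamma\rangle^{g,h}_{\beta,\Lambda}=\int_{[M_\Lambda]^{\vir}}\frac{\gamma}{e_{S^1}(N^{\vir})}\ \in\R[u^{\pm1}].
\end{equation}

\section{The Gamma Class Formula}\label{sec:main}

\subsection{A formula for the open invariants}

The formula has three ingredients. The first is the closed descendant correlator. For $\mathbf P=P_1\times\dots\times P_h$, let $M_{\mathbf P}$ be the part of the $\C^*$-fixed locus of $\overline{\mathcal M}_{g,m+h}(X,d)$ on which the last $h$ markings map to $\mathbf P$. Here the curve class $d$ is recorded by its image in $H_2^{S^1}(X)$. Evaluating at these markings, set
\[
J^{g,h}_d(\gamma)|_{\mathbf P}=e(N_{\mathbf P/X^h})\;\ev_*\left(\frac{\gamma\cap[M_{\mathbf P}]^{\vir}}{e(N^{\vir})\prod_i(z_i-\psi_i)}\right)\in H^*(\mathbf P)\otimes\R(u,z_1,\dots,z_h).
\]
For $h=1$ and an isolated point $p$ with equivariant class $\phi_p$, this is $\langle\gamma,\phi_p/(z-\psi)\rangle_{g,d}$. The unstable terms have their usual values
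\[
J^{0,1}_0=z,\qquad J^{0,1}_0(\gamma_1)=\gamma_1,\qquad J_0^{0,2}=\frac{[\mathrm{diagonal}]}{z_1+z_2}.
\]

The second ingredient is the gamma class. Let $\delta$ run over the equivariant Chern roots of $T_X|_P$, and let $a\in\Z$ be the weight of $\delta$. Put
\[
\hG_X(z)|_P=\prod_\delta\Gamma\Big(1+\frac\delta z\Big),\qquad c_P(w)=\sum_\delta\lceil aw\rceil .
\]
In accordance with \eqref{eq:lambda}, we always substitute
\[
z_i=(u-\lambda_i)/w_i
\]
and expand in powers of $u^{-1}$. If $\rho$ denotes the root $\delta$ with $u$ replaced by $\lambda$, then
\begin{equation}\label{eq:shift}
\delta=\rho+awz .
\end{equation}
Thus $1/\Gamma(1+\delta/z)$ is expanded by the Taylor series of the entire function $1/\Gamma$ at $1+aw$. The expansion of $J^{g,h}_d$ may contain negative powers of the $\lambda_i$, which come from balanced nodes.

The third ingredient lives on a boundary condition of speed $w$. There, split $T_L\otimes\C$ into eigenbundles of $e^{2\pi iw}$, with eigenvalues $e^{2\pi i\theta}$ for $0<\theta\le1$. Let $\rho$ run over their equivariant Chern roots, and set
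\[
\hA_w(L)=\Bigg(\prod_{\theta=1}\frac{\pi\rho/z}{\sin(\pi\rho/z)}\ \prod_{\theta<1}\frac{\pi}{\sin\pi(\theta+\rho/z)}\Bigg)^{1/2},
\]
taking the square root with positive constant term. Up to normalization, this is the local term at $e^{2\pi iw}$ in the equivariant index formula for a Dirac operator on $L$. For integral $w$ it is a rescaled $\hA$ class.

\begin{thm}\label{thm:main}
Let $X$ and $\Lambda_1,\dots,\Lambda_h$ be as in Section~\ref{sub:fixed}, and exclude the case \eqref{eq:excl}.
\begin{enumerate}
\item[(i)] There is a unique class $\Psi\in H^*_T(Z,Z\setminus Z^+)((u^{-1}))$ such that, for every $\mathbf P$,
\[
\Psi|_{\mathbf P}=\frac{J^{g,h}_{d}(\gamma)|_{\mathbf P}}{\prod_{i}z_i^{c_{P_i}(w_i)}\,\hG_X(z_i)|_{P_i}},\qquad d=\beta-\sum_iw_i\sigma_{P_i}.
\]
In particular, the right side contains no negative power of any $\lambda_i$.
\item[(ii)] The open invariant is
\[
\langle\gamma\rangle^{g,h}_{\beta,\Lambda}=\int_{\Lambda_1/S^1\times\dots\times\Lambda_h/S^1}\ \prod_{i=1}^h\frac{\hA_{w_i}(L_i)}{|w_i|}\cdot\Psi .
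\]
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:charge}
In every genus, $\langle\gamma\rangle^{g,h}_{\beta,\Lambda}$ depends on the boundary conditions only through their speeds and charges, and it is linear in each charge.
\end{cor}

\begin{rem*}
For $g=0$, $h=1$, integral $w$ and projective $X$, part (i) is essentially the intertwining property of shift operators \cite[Section 3]{Ir1}. The classes $\Theta$ below are then terms of the discrete Fourier transform that Iritani and Sanda use to study the quotient of $X$ by $\C^*$ \cite{Ir2}. Part (ii) interprets the periods of these terms as disk counts.
\end{rem*}

\begin{rem*}
Suppose that a second algebraic torus commutes with the action, and that its compact part preserves the $L_i$. Every step of the proof is equivariant for it. The theorem then holds with its weights included in the Chern roots, and setting its parameters to zero recovers \eqref{eq:def}.
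\end{rem*}

\subsection{Proof of the main result}

The idea is to push the integrand forward to $Z$ before imposing the boundary conditions. The resulting class is equivariant for all of $\G$, and it can be computed at the fixed points of $Z$, although $\Lambda$ contains none of them.

\subsubsection{Removing the Lagrangian}

The torus $\bS$ acts trivially on $\F$ and with nonzero weights on $\D^{\mov}$. Hence $e_\G(\D^{\mov})$ is invertible as a Laurent series in $u^{-1}$. Since $\ev$ is proper with image in $Z^+$, Poincar\'e duality on $Z$ gives a class
\begin{equation}\label{eq:Theta}
\Theta=\ev_*\left(\frac{\gamma\cap[\F]^{\vir}}{e_\G(\D^{\mov})}\right)\in H^*_T(Z,Z\setminus Z^+)((u^{-1})).
\end{equation}
Here we used that $\G$ acts on $Z$ through the $\lambda_i$.

By Proposition~\ref{prop:compare}(b) and the projection formula, \eqref{eq:def} is the integral of $\Theta$ over $[\Lambda/U]$. The $i$th factors of $U$ and of $T$ both act on $\Lambda_i$ through $S^1/\Z_{r_i}$, which they cover with degrees $|k_i|$ and $r_i$. Therefore
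\begin{equation}\label{eq:pairing}
\langle\gamma\rangle^{g,h}_{\beta,\Lambda}=\frac1{|w_1\cdots w_h|}\int_{\Lambda/T}\Theta .
\end{equation}
The class $\Theta$ does not involve the Lagrangians. With the K\"unneth formula, this proves Corollary~\ref{cor:charge}.

\subsubsection{Virtual localization}

We apply the virtual localization theorem for $\G$ to $\F$. It expresses $[\F]^{\vir}$, in localized equivariant Chow groups, as the pushforward of $[\F^\G]^{\vir}$ divided by the Euler class of its virtual normal bundle, and it does not require properness \cite{GP,AKLPR}. This normal bundle and $\D^{\mov}$ together make up the $\G$-moving part of $\D$.

At a $\G$-fixed point, each leg is constant at a point of some $P_i$. By \eqref{eq:degree}, the closed part has degree $d=\beta-\sum w_i\sigma_{P_i}$. Suppose first that $\Sigma_0$ is nonempty. The normalization sequence shows that $\D$ is the sum of the deformation complex of the marked map $f|_{\Sigma_0}$ and, for each leg, of
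\begin{equation}\label{eq:legterms}
T_{\nu_i}\Sigma_0\otimes T_0\ell_i\;+\;R\Gamma(\ell_i,\mathcal E)-T_X|_{P_i}\;-\;\C\,t_i\partial_{t_i},
\end{equation}
where $\nu_i$ is the node. The last term accounts for the Lie algebra of $(\C^*)^h$. The first has Euler class $z_i-\psi_i$.

To compute the middle terms, drop the index $i$. A root $\delta$ of weight $a$ gives a line bundle of degree $aw$ on $\ell$. Its $H^0$ is spanned by the $t^j$ with $0\le j\le aw$, and its $H^1$ by the $t^j$ with $aw<j<0$. By \eqref{eq:shift}, the monomial $t^j$ has Chern root
\[
\delta-jz=\rho+bz,\qquad b=aw-j.
\]
For $a=0$ the contribution cancels against $T_P$. For $a\neq0$ all these roots are $\G$-moving. So the fixed locus is $M_{\mathbf P}$ with its usual obstruction theory, and a root with $a\ne0$ contributes
\[
\delta\cdot\frac{\prod_{b<0}(\rho+bz)}{\prod_{b\le aw}(\rho+bz)}
\]
to the inverse Euler class. In such products $b$ runs over $aw+\Z$, and all but finitely many factors cancel.

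The factors $\delta$ multiply to the class $e(N_{\mathbf P/X^h})$ in the definition of $J^{g,h}_d$. Pushing forward from $\mathbf P$ to $Z$ and restricting back multiplies by $e_T(N_{\mathbf P/Z})$. This class is the product of the $\rho$ with $a\neq0$ and $aw\in\Z$, so it supplies the factors with $b=0$. We obtain
\begin{equation}\label{eq:restr}
\Theta|_{\mathbf P}=J^{g,h}_d(\gamma)|_{\mathbf P}\cdot\prod_iG_{w_i,P_i},\qquad
G_{w,P}=\prod_\delta\frac{\prod_{b\le0}(\rho+bz)}{\prod_{b\le aw}(\rho+bz)}.
\end{equation}
Nothing is lost by localizing, because $H^*(\mathbf P)[\lambda_1,\dots,\lambda_h]((u^{-1}))$ is torsion free over $\R[u,\lambda_1,\dots,\lambda_h]$.

If $\Sigma_0$ is empty, the fixed locus is a copy of $P$ and there are three cases. A single unmarked leg has the extra automorphism $\partial_t$, which contributes $z$. A single leg marked at $0$ contributes $\gamma_1$. Two legs meeting at $0$ contribute the class of the diagonal divided by $z_1+z_2$. These are the unstable terms of $J$, so \eqref{eq:restr} always holds.

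\subsubsection{Uniqueness}

We show that a class in $H^*_T(Z,Z\setminus Z^+)$ is zero if its restriction to every $\mathbf P$ is zero. By Bia\l ynicki-Birula \cite{BB}, $X_w^+$ is the disjoint union of the attracting sets of the components $P$, each an affine bundle over $P$. Ordering them by the weight of $\cO_{\PP^N}(1)$ on $P$ filters $X_w^+$ by closed subvarieties. Taking products gives such a filtration of $Z^+$, with one stratum for each $\mathbf P$.

Suppose that the class is supported on one step of the filtration, whose open stratum lies over $\mathbf P$. Along that stratum it is the Thom class times some $c\in H_T^*(\mathbf P)$. Its restriction to $\mathbf P$ is $c$ times the Euler class of the normal bundle of the stratum. That bundle has no zero weight on $\mathbf P$, so its Euler class is not a zero divisor, and $c=0$. By the exact sequence of a triple, the class is supported on the previous step. Induction finishes the argument.

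\subsubsection{Comparison of gamma classes}

On $X_w$, split $T_X$ into eigenbundles of $e^{2\pi iw}$ as before, and let
\[
\hG_w=\prod\Gamma(\theta+\rho/z)\in H^*_{S^1}(X_w)[[u^{-1}]].
\]
Its constant term is positive, so it is invertible. On $P$, a root of weight $a$ has $\theta+\lceil aw\rceil=1+aw$. The identity $\Gamma(1+x)=x\Gamma(x)$ and \eqref{eq:shift} give
\[
\frac{\prod_{b\le0}(\rho+bz)}{\prod_{b\le aw}(\rho+bz)}=z^{-\lceil aw\rceil}\,\frac{\Gamma(\theta+\rho/z)}{\Gamma(1+\delta/z)},
\qquad\text{so}\qquad
G_{w,P}=\frac{\hG_w|_P}{z^{c_P(w)}\,\hG_X(z)|_P}.
\]
By \eqref{eq:restr}, the class $\Psi=\Theta/\prod_i\hG_{w_i}$ has the required restrictions. This proves (i).

On a boundary condition we have $T_X=T_L\otimes\C$ equivariantly. Conjugation replaces $(\rho,\theta)$ by $(-\rho,1-\theta)$ when $\theta<1$, and replaces $(\rho,1)$ by $(-\rho,1)$. It follows that there
\[
\hG_w^{\,2}=\prod_{\theta=1}\Gamma\Big(1+\frac\rho z\Big)\Gamma\Big(1-\frac\rho z\Big)\prod_{\theta<1}\Gamma\Big(\theta+\frac\rho z\Big)\Gamma\Big(1-\theta-\frac\rho z\Big)=\hA_w(L)^2,
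\]
by Euler's reflection formula. Both classes have positive constant term, so $\hG_w$ restricts to $\hA_w(L)$. Substituting in \eqref{eq:pairing} proves (ii). \qed

\section{Comparison with Earlier Localization Calculations}\label{sec:compare}

\subsection{Isolated disks}\label{sub:isolated}

Let $p$ be an isolated fixed point with weights $\delta_j=a_ju$. Suppose that $\mu=a_1w$ is a positive integer and that $a_jw\notin\Z$ for $j>1$. The component of $X_w$ through $p$ is then a smooth curve. Let $\Lambda$ be a circle in which an invariant Lagrangian meets this curve, oriented so that $\int_{\Lambda/S^1}1=1/|a_1|$. Its disk of speed $w$ has winding $\mu$.

The integral picks out the part of degree zero on the curve, which for $\Psi$ is the value of $\Psi|_p$ at $\lambda=0$. Theorem~\ref{thm:main} becomes
\begin{equation}\label{eq:isolated}
\langle\gamma\rangle^{g,1}_{\beta,\Lambda}=\frac{1}{\mu\,z^{c_p(w)}\,\hG_X}\prod_{j>1}\left|\frac{\pi}{\sin(\pi\delta_j/z)}\right|^{1/2}\Big\langle\gamma,\frac{\phi_p}{z-\psi}\Big\rangle_{g,d},\qquad z=\frac{\delta_1}{\mu}.
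\end{equation}
If $n=3$ and $a_1+a_2+a_3=0$, then $c_p(w)=1$ and the two sines agree up to sign. This is Mahowald's formula \eqref{eq:Mah}, with its sign now fixed, and no involution has been used.

For an Aganagic-Vafa brane and integral $w$, the sine in \eqref{eq:Mah} vanishes. Here we may use the second circle of the Calabi-Yau torus to localize the integral over $L/S^1$ to the core circle of $L$. There $\rho_1=0$, the normal weight is $\pm\rho_2$, and
\[
c_p(w)=0,\qquad \frac{\hA_w(L)}{\rho_2}=\pm\frac{\pi}{z\sin(\pi\delta_2/z)}.
\]
We get \eqref{eq:Mah} again, now with generic weights, once for each boundary component. So for these branes \eqref{eq:def} is the restriction to the circle of the invariant of the 2-torus. Up to the sign of each disk factor, this is the definition used in \cite{FLT,FLYZ}.

\subsection{The real quintic}

Take $X=\PP^4$ and $L=\R\PP^4$, with a generic circle in the 2-torus used in \cite{PSW}. The weights at the center of a disk are $2\alpha$, $\alpha$ and $\alpha\pm\alpha'$. For odd winding $\mu$ we have $z=2\alpha/\mu$ and $c_p(w)=(5\mu+3)/2$. The disk factor in \eqref{eq:isolated} is
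\[
\frac{\pi^{3/2}}{\mu\,z^{(5\mu+3)/2}\,\hG_{\PP^4}\,|\sin(\pi(\alpha+\alpha')/z)|}.
\]
The real sections of $\cO(5)$ over the disk have weights $bz$ for $b=\frac12,\frac32,\dots,\frac{5\mu}2$. Their Euler class is $\pm z^{(5\mu+1)/2}\,\Gamma(1+5\alpha/z)/\sqrt\pi$. With $\hG_Q=\hG_{\PP^4}/\Gamma(1+5\alpha/z)$, the product is
\[
\pm\frac{\pi}{\mu z\,\hG_Q\sin(\pi(\alpha+\alpha')/z)},
\]
which is exactly \eqref{eq:Mah} for the quintic $Q$. The contribution of a bare disk is this factor times $J^{0,1}_0=z$. That accounts for the extra factor $z$ found in \cite[Section 5]{Mah}.

\subsection{A family of disks}

Let $\C^*$ act on $\PP^{2k+1}$ by $[x:y]\mapsto[sx:y]$, where $x,y\in\C^{k+1}$, and let $L=\{[x:\bar x]\}\cong\R\PP^{2k+1}$. For an integer $w>0$, the disks of speed $w$ are parametrized by their centers in $P=\{x=0\}$, and $L/S^1\cong P\cong\PP^k$.

The attracting set of $P$ contains $L$ and retracts to $P$, so $\Psi|_L$ is determined by $\Psi|_P$. Let $H$ be the hyperplane class of $P$. On the attracting set, the divisors $\{y_j=0\}$ and $\{x_j=0\}$ have classes $H$ and $H+\lambda$. Since $\sum x_jy_j$ has no zero on $L$, we have $\lambda=-2H$ there. Orient $L/S^1$ as $P$. Then in every genus
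\[
\langle\gamma\rangle^{g,1}_{\beta,L}=\frac1w\int_{\PP^k}\left(\frac{\pi H/z}{\sin(\pi H/z)}\right)^{k+1}\frac{J^{g,1}_d(\gamma)|_P}{z^{w(k+1)}\,\hG_X(z)|_P},\qquad z=\frac{u+2H}{w}.
\]
As a check, take $g=d=0$, $w=1$, and let $\gamma$ be the class of a point of $P$. Then $\gamma|_P=H^k(z-H)^{k+1}$ and $\hG_X|_P=\big(\Gamma(1+H/z)\Gamma(2-H/z)\big)^{k+1}$. The integrand reduces to $H^k$. The invariant is $1$, the number of real lines through a pair of conjugate points.

\section{Disk Invariants in Toric Varieties}\label{sec:toric}

Let $X$ be a smooth semi-projective toric variety with a torus-fixed point and with $c_1(X)$ nef. Let $\C^*$ be a subgroup of its torus with compact fixed locus, and let $D_j$ be the toric divisors. For a class $\beta$, put $\beta_j=\langle D_j,\beta\rangle$ and
\[
I_\beta=z\prod_j\frac{\prod_{b\le0}(D_j+bz)}{\prod_{b\le\beta_j}(D_j+bz)}\quad(b\in\beta_j+\Z),\qquad X_\beta=\bigcap_{\beta_j\notin\Z}D_j .
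\]
The series $\sum_{d\in H_2(X;\Z)}q^dI_d$ has the form $z+\tau(q)+O(z^{-1})$. The equivariant mirror theorem \cite{Giv,Ir1} states that it equals $\sum_{d,m}q^dJ^{0,1}_d(\tau(q),\dots,\tau(q))/m!$, where $m$ is the number of insertions. For Aganagic-Vafa branes and torus knots, the following corollary is a form of the disk mirror theorems of \cite{GZ,FLT,FZ}.

\begin{cor}
For every boundary condition $\Lambda$ of speed $w$ in $X$,
\[
\sum_{\beta,m}\frac{q^\beta}{m!}\,\langle\tau(q),\dots,\tau(q)\rangle^{0,1}_{\beta,\Lambda}
=\frac1{|w|}\sum_{\langle u,\beta\rangle=w}q^\beta\int_{(\Lambda\cap X_\beta)/S^1}I_\beta .
\]
On the right, the $D_j$ are taken with parameter $\lambda$, and $z=(u-\lambda)/w$.
\end{cor}

\begin{proof}
Fix $P$ and a point $p\in P$ fixed by the whole torus. Let $a_j$ be the weight of $D_j$ at $p$, and put $d=\beta-w\sigma_P$, so that $\beta_j=d_j+a_jw$. The divisors that miss $p$ have $a_j=0$ and form a basis of $H^2(X;\Z)$. Hence $d$ is integral if and only if $p\in X_\beta$. In that case $X_\beta$ is the component of $X_w$ containing $P$.

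The class $I_\beta$ contains the factor $D_j$ whenever $\beta_j$ is a negative integer. Reading these factors as Thom classes, $I_\beta|_{X_\beta}$ is supported where the homogeneous coordinates $x_j$ with $\beta_j\notin\Z_{\ge0}$ vanish. There $t^w\cdot[x_j]=[t^{\beta_j}x_j]$, so regular functions on $X$ stay bounded as $t\to0$. Thus the support lies in $X_w^+$.

The bundle $T_X$ is stably $\bigoplus\cO(D_j)$. By \eqref{eq:shift}, the products in $G_{w,P}\cdot I_d|_P$ telescope to $I_\beta|_P$. So \eqref{eq:restr} and the mirror theorem show that the generating series of the classes $\Theta$ has the same restriction to each $P$ as $\sum q^\beta I_\beta|_{X_\beta}$. By uniqueness the two series are equal, and \eqref{eq:pairing} gives the result.
\end{proof}

\section{Lagrangian Cycles in Toric Calabi-Yau 3-folds}\label{sec:CY}

\subsection{Reduction to Aganagic-Vafa branes}

Let $X$ be a smooth semi-projective toric Calabi-Yau 3-fold, and let $\C^*$ be a subgroup of its Calabi-Yau torus with isolated fixed points.

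\begin{thm}\label{thm:AV}
The charge of any boundary condition in $X$ is a rational linear combination of charges of Aganagic-Vafa branes at the same speed. Hence, in every genus and for every number of boundary components, the invariants \eqref{eq:def} are rational combinations of invariants of Aganagic-Vafa branes. The coefficients do not depend on $g$, $\beta$ or $\gamma$.
\end{thm}

\begin{proof}
Suppose that $w\notin\Z$. In each toric chart, $e^{2\pi iw}$ acts nontrivially with determinant one. So the components of $X_w$ are toric curves and points. Then $\Lambda\cap X_w^+$ is a finite union of circles on toric curves. Up to sign, each has the charge of an Aganagic-Vafa brane on the same curve.

Suppose that $w\in\Z$. Then $X_w=X$, and $\Lambda/S^1$ is a surface. The set $X_w^+$ is a union of toric strata. It is not all of $X$, since it lies in the zero set of the invariant function $x_1x_2x_3$. Therefore $H^*_{S^1}(X,X\setminus X_w^+)$ vanishes below degree $2$, and in degree $2$ it has a basis given by the toric divisors $D\subset X_w^+$. The charge is determined by the rational intersection numbers
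\[
n_D=\int_{\Lambda/S^1}[D],\qquad D\subset X_w^+ .
\]

Consider an Aganagic-Vafa brane on a toric curve $D\cap D'$ of weight $a$. It meets the toric divisors only in its core circle, and its orbit space is $[\C/\Z_{|a|}]$. The equations of $D$ and $D'$ vanish simply at the origin, with opposite orientations. So $n_D=-n_{D'}=\pm1/|a|$, and its other intersection numbers are zero.

The graph whose vertices are the toric divisors and whose edges are the toric curves is connected. These vectors therefore span all vectors with coordinate sum zero. It remains to find one toric divisor not contained in $X_w^+$. The three weights at each vertex add up to zero, and the two ends of a compact edge cancel. So the weights of the noncompact edges, which are nonzero, add up to zero. One of these edges has $aw<0$, and a divisor containing it is not contained in $X_w^+$.

The second assertion follows from Corollary~\ref{cor:charge}.
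\end{proof}

The branes that occur may have fractional framing. By Section~\ref{sub:isolated}, their invariants are the ones that \cite{FLYZ} computes by topological recursion on the mirror curve. Theorem~\ref{thm:AV} extends that computation to all the boundary conditions considered here.

For $h=1$ and integral $w$, write the part of $\Theta$ of degree $2$ on $X$ as $\sum\Theta_D[D]$. Then
\begin{equation}\label{eq:CY}
\langle\gamma\rangle^{g,1}_{\beta,\Lambda}=\frac1{|w|}\sum_{D\subset X_w^+}n_D\,\Theta_D,
\end{equation}
and the $\Theta_D$ are read off from the terms linear in $\lambda$ in \eqref{eq:restr}.

\subsection{Torus knots}

Let $X=\cO_{\PP^1}(-1,-1)$, with weights $s$ and $r$ along the fiber $D$ over a fixed point $p$, where $r,s>0$ are coprime. For a positive integer $w$ we have $X_w^+=D\cup\PP^1$, and
\[
G_{w,p}=\frac{\prod_{-(r+s)w<b\le0}\big(-(r+s)\lambda+bz\big)}{\prod_{b=1}^{sw}(s\lambda+bz)\ \prod_{b=1}^{rw}(r\lambda+bz)}.
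\]
The factor with $b=0$ is $[D]|_p$. Dividing by it and setting $\lambda=0$, we get from \eqref{eq:CY}
\[
\langle\gamma\rangle^{g,1}_{\beta,\Lambda}=n_D\,\frac{(-1)^{(r+s)w-1}\,\big((r+s)w-1\big)!}{wz\,(rw)!\,(sw)!}\,\Big\langle\gamma,\frac{\phi_p}{z-\psi}\Big\rangle_{g,d},\qquad z=\frac uw .
\]
The Lagrangian of the $(r,s)$ torus knot \cite{DSV} meets $D$ in a single free orbit. Up to sign, its disk factor, recorded in \cite[Section 6]{Mah}, is the case $n_D=\pm1$. An Aganagic-Vafa brane on the edge of weight $s$ has $n_D=\pm1/s$. Its invariants with $h$ boundary components of positive integral speed are therefore $\pm s^{-h}$ times those of the knot.

This explains why \eqref{eq:Mah} applies to torus knots. It also gives a homological reason for the relation between torus knots and fractional framing proposed in \cite{BEM} and established in \cite{FZ}.

\subsection{A balanced node}

Let $X=\cO_{\PP^2}(-3)$, with weights $(0,3,4)$ on the coordinates of $\PP^2$. The fixed points $p_0,p_1,p_2$ have weights $(3,4,-7)$, $(-3,1,2)$ and $(-4,-1,5)$. For $w=1$, the set $X_w^+$ is the union of $\PP^2$ and the divisor $D$ lying over the line $p_1p_2$.

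Take $g=m=0$ and $\beta=\sigma_{p_1}$. The closed degrees $d$ at $p_0,p_1,p_2$ are $-3$, $0$ and $1$. Then $\Theta|_{p_0}=0$, and
\[
\Theta|_{p_1}=z\,\frac{(-3\lambda)(-3\lambda-z)(-3\lambda-2z)}{(\lambda+z)(2\lambda+z)(2\lambda+2z)}=-3\lambda+O(\lambda^2).
\]
Since $p_0\notin D$ and $[D]|_{p_1}=-3\lambda$, we find $\Theta_{\PP^2}=0$ and $\Theta_D=1$. The disk invariant of degree $\beta$ thus equals $n_D$ for every boundary condition of speed $1$.

In particular it equals $\pm1/5$ for an Aganagic-Vafa brane on the fiber over $p_2$. There the only fixed map is a disk of winding $5$ joined to a line at a node where $z-\psi=0$. The product of a disk factor and a descendant invariant is undefined for this circle action, while Theorem~\ref{thm:main} applies unchanged.

\end{document}
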